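\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,allcolors=MidnightBlue]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\crefname{Theorem}{Theorem}{Theorems}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\operatorname{D}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\PShv}{\operatorname{PShv}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\cofib}{\operatorname{cofib}}
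\newcommand{\op}{\mathrm{op}}
\newcommand{\X}{\mathord{-}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathscr{#1}}

\title{The smashing spectrum of sheaves via presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aoki proved that the smashing localizations
  of sheaves of derived vector spaces on an \(\infty\)-topos
  correspond to its subterminal objects.
  We give a short proof of this theorem in full generality.
  It needs neither Boolean covers nor hypercompletion:
  We make one pointwise observation about presheaves of algebras
  over a field and then sheafify it.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A localization of
a presentably symmetric monoidal stable \(\infty\)-category~\(\cat{C}\)
is called \emph{smashing}
when it is given by tensoring with an object.
Such localizations correspond to idempotent algebras,
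and they are the opens of a locale \(\Sm(\cat{C})\),
the \emph{smashing spectrum};
see~\cite{BalmerFavi,BKS,AokiAdj}.
This locale can be complicated;
e.g., it need not be spatial
even for the derived category of a commutative ring~\cite{BarthelHeard}.

For sheaves with coefficients in a field,
however, there is a complete answer.
Let \(\cat{X}\) be an \(\infty\)-topos and \(k\) a field.
A subterminal object \(U\in\cat{X}\)
generates a \(k\)-linear sheaf \(k[U]\), and
\begin{equation*}
  K_U=\cofib(k[U]\to k)
\end{equation*}
is an idempotent algebra in \(\Shv(\cat{X};\D(k))\).
Geometrically, it is the constant sheaf
on the closed complement of~\(U\).
The purpose of this paper is
to give a simple proof of~\cite[Theorem~A]{AokiShv}:

\begin{Theorem}[Aoki]\label{main}
  Let \(\cat{X}\) be any \(\infty\)-topos and \(k\) any field.
  Then \(U\mapsto K_U\) is an isomorphism
  from the frame of subterminal objects of~\(\cat{X}\)
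  to the frame of opens of \(\Sm(\Shv(\cat{X};\D(k)))\).
\end{Theorem}

If \(\cat{X}\) has enough points,
one can argue on stalks,
where an idempotent algebra is either \(0\) or~\(k\).
To treat the general case,
Aoki invokes Lurie's theorem
that a hypercomplete \(\infty\)-topos
is covered by a Boolean locale~\cite[Corollary~A.4.3.2]{SAG}.
He then proves a structure theorem for
\(k\)-linear sheaves on Boolean locales,
using transfinite recursion~\cite[Section~2]{AokiShv}.

We use instead the definition of an \(\infty\)-topos
as a left exact localization of an \(\infty\)-category of presheaves.
An idempotent algebra~\(E\)
is the sheafification of a presheaf of algebras~\(A\).
The latter need not be idempotent,
but each of its values is either zero
or has the unit as a direct summand.
This gives a subterminal object~\(U\) and a map \(K_U\to E\)
whose cofiber~\(C\) satisfies
\begin{equation*}
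  \pi_*C\hookrightarrow\pi_*(C\otimes E)=0.
\end{equation*}
As \(K_U\) is discrete, \(C\) splits off from~\(E\),
and so \(C\simeq C\otimes E=0\).
Beyond generalities on idempotent algebras,
the only input is that
sheafification is symmetric monoidal and t-exact.

\begin{remark}\label{credit}
  Two ideas are retained from Aoki's proof.
  The object~\(U\) is the locus where \(0=1\) holds in~\(E\),
  as in~\cite[Lemma~3.5]{AokiShv}.
  The splitting at the end is a variant
  of the last step of~\cite[Lemma~3.6]{AokiShv},
  where a retraction is obtained from hypercompletion.
  We do not use the statement of either lemma.
  Also, checking an exactness property on presheaves
  and then sheafifying
  is the classical way to handle flatness on a site without points;
  cf.~\cite[Modules on Sites]{Stacks}.
  What is new here is that this device, through \cref{presheaf},
  replaces the Boolean cover and all the theory built on it.
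\end{remark}

\begin{remark}\label{related}
  In the connective setting,
  Liang~\cite{Liang} describes the smashing spectrum
  of a left complete prestable \(\infty\)-category
  in terms of idempotent ideals in its heart.
  In \cref{main}, objects are unbounded
  and no completeness is assumed;
  our argument is independent of that work.
\end{remark}

\begin{remark}\label{consequences}
  Tannaka duality for locales
  and the realization of every locale as a smashing spectrum
  \cite[Theorems~B and~C]{AokiShv}
  follow formally from \cref{main}
  and the adjunction of~\cite{AokiAdj}.
  Hence these results do not require Boolean covers either.
\end{remark}

\Cref{s:shv} only recalls standard properties of sheafification.
The whole proof of \cref{main} is in \cref{s:proof}.

\subsection*{Conventions}

We fix a field~\(k\) and use homological indexing.
In a tensor product of morphisms,
an object stands for its identity.

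An \emph{idempotent object} is a morphism \(e\colon\unit\to E\)
such that \(E\otimes e\) is an equivalence.
It is then the unit of a unique commutative algebra structure
on~\(E\)~\cite[Proposition~4.8.2.9]{HA},
and we also call \(E\) an \emph{idempotent algebra}.
The opens of \(\Sm(\cat{C})\) are
the equivalence classes of idempotent objects,
with \(E\leq E'\) when there is a morphism \(E\to E'\) under~\(\unit\).
Taking fibers translates this
into the description by coidempotent objects;
see~\cite[Section~2.3]{AokiAdj}.

\section{Sheafification}\label{s:shv}

We recall the t-structure on sheaves in \cref{ss:t}
and fix a presentation by presheaves in \cref{ss:pres}.
Nothing in this section depends on \(k\) being a field.

\subsection{The t-structure}\label{ss:t}

For an \(\infty\)-topos~\(\cat{X}\),
we have \(\Shv(\cat{X};\D(k))=\cat{X}\otimes\D(k)\),
the tensor product of
presentably symmetric monoidal \(\infty\)-categories,
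where \(\cat{X}\) carries the cartesian structure.
We write \(k\) for its unit,
\(k[\X]\colon\cat{X}\to\Shv(\cat{X};\D(k))\)
for the canonical symmetric monoidal functor,
and \(\Omega^{\infty}\) for the right adjoint of \(k[\X]\).
A geometric morphism~\(f\) induces
a colimit-preserving symmetric monoidal functor~\(f^*\)
on \(\D(k)\)-valued sheaves, which commutes with \(k[\X]\).

We use the following basic fact;
see~\cite[Proposition~1.3.2.7 and Remark~1.3.2.8]{SAG}
for sheaves of spectra
and~\cite[Proposition~2.1.1.1]{SAG} for the passage to modules:

\begin{proposition}\label{t}
  The \(\infty\)-category \(\Shv(\cat{X};\D(k))\)
  has a standard t-structure,
  in which an object~\(F\) is \(n\)-connective
  if and only if its homotopy sheaves \(\pi_mF\) vanish for all \(m<n\).
  For every geometric morphism~\(f\),
  the functor \(f^*\) is t-exact and commutes with~\(\Omega^{\infty}\).
\end{proposition}

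In particular, \(f^*\) commutes with each~\(\pi_n\)
and preserves monomorphisms in the heart.

\subsection{Presentations}\label{ss:pres}

From now on, we fix an \(\infty\)-topos~\(\cat{X}\).
By definition~\cite[Definition~6.1.0.4]{HTT},
there are a small \(\infty\)-category~\(\cat{I}\)
and a left exact functor \(L\colon\PShv(\cat{I})\to\cat{X}\)
with a fully faithful right adjoint.
Thus \(L\) is the inverse image of a geometric morphism,
and \cref{ss:t} applies to the induced functor
\begin{equation*}
  L\colon\Fun(\cat{I}^{\op},\D(k))\to\Shv(\cat{X};\D(k)).
\end{equation*}
In the source, the tensor product, the t-structure,
\(k[\X]\), and \(\Omega^{\infty}\) are all computed pointwise.

The right adjoint of this functor is again fully faithful:
When sheaves are viewed as
limit-preserving functors \(\cat{X}^{\op}\to\D(k)\),
it is precomposition with a localization.
It is also lax symmetric monoidal,
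being right adjoint to a symmetric monoidal functor.
Hence every commutative algebra in \(\Shv(\cat{X};\D(k))\)
is of the form~\(LA\)
for a commutative algebra~\(A\) in \(\Fun(\cat{I}^{\op},\D(k))\).
Similarly, every subterminal object of~\(\cat{X}\)
is of the form~\(LS\) for a subterminal presheaf~\(S\).

\section{Idempotent algebras over a field}\label{s:proof}

In \cref{ss:locus}, we define the inverse of \(U\mapsto K_U\).
We make our pointwise observation in \cref{ss:alg}
and sheafify it in \cref{ss:idem}.

\subsection{The vanishing locus}\label{ss:locus}

The following constructions make sense in any \(\infty\)-topos,
in particular in both \(\cat{X}\) and \(\PShv(\cat{I})\):

\begin{definition}\label{locus}
  For a subterminal object~\(U\),
  we regard \(K_U=\cofib(k[U]\to k)\) as an object under~\(k\).
  For an object \(e\colon k\to E\) under~\(k\),
  its \emph{vanishing locus} \(\N(E)\) is the pullback of
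  \begin{equation*}
    {*}\xrightarrow{\;e\;}\Omega^{\infty}E\xleftarrow{\;0\;}{*}.
  \end{equation*}
\end{definition}

Both constructions are functorial and commute with~\(L\).
Moreover, \(k\to K_U\) is an idempotent object,
since \(k[U]\otimes K_U\simeq\cofib(k[U\times U]\to k[U])=0\).

\begin{lemma}\label{left}
  For a subterminal object \(U\in\cat{X}\),
  the sheaf \(K_U\) lies in the heart
  and \(\N(K_U)\simeq U\).
\end{lemma}

\begin{proof}
  Write \(U=LS\) for a subterminal presheaf~\(S\).
  If \(S(i)\) is contractible,
  then \(K_S(i)=0\) and \(\N(K_S)(i)\) is contractible.
  If \(S(i)\) is empty,
  then \(k\to K_S(i)\) is an equivalence and \(\N(K_S)(i)\) is empty.
  So \(K_S\) lies in the heart and \(\N(K_S)\simeq S\).
  Now apply~\(L\).
\end{proof}

\subsection{Algebras in presheaves}\label{ss:alg}

Note that no idempotence is assumed in the following:

\begin{lemma}\label{presheaf}
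  Let \(A\) be a commutative algebra in \(\Fun(\cat{I}^{\op},\D(k))\)
  with unit~\(u\).
  Then \(S=\N(A)\) is subterminal, and \(u\) factors as
  \begin{equation*}
    k\xrightarrow{\;q\;}K_S\xrightarrow{\;f\;}A,
  \end{equation*}
  where \(q\) is the canonical map.
  The map \(q\otimes A\) is an equivalence, and for \(Q=\cofib(f)\),
  the map \(Q\otimes u\colon Q\to Q\otimes A\)
  is injective on all homotopy presheaves.
\end{lemma}

\begin{proof}
  For \(i\in\cat{I}\), there are two cases:
  \begin{enumerate}
    \item[(a)]
      We have \(A(i)=0\).
      Then \(S(i)\) is contractible.
    \item[(b)]
      We have \(A(i)\neq0\).
      Then \(1\neq0\) in \(\pi_0A(i)\), so \(S(i)\) is empty.
      As \(k\) is a field,
      \(u(i)\colon k\to A(i)\) has a retraction in \(\D(k)\).
  \end{enumerate}
  Thus \(S\) is subterminal and \(k[S]\otimes A=0\),
  so that \(q\otimes A\) is an equivalence.
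  The composite \(k[S]\to k\to A\) factors through \(k[S]\otimes A\)
  and is therefore null, which gives~\(f\).
  Finally,
  in case~(a) we have \(K_S(i)=A(i)=0\) and hence \(Q(i)=0\),
  while in case~(b) the map \(Q(i)\otimes u(i)\) has a retraction.
  Either way, \(Q(i)\otimes u(i)\) is injective on homotopy groups.
\end{proof}

\subsection{Idempotent algebras in sheaves}\label{ss:idem}

\begin{proposition}\label{right}
  Let \(e\colon k\to E\) be an idempotent object
  in \(\Shv(\cat{X};\D(k))\).
  Then \(U=\N(E)\) is subterminal and \(K_U\simeq E\) under~\(k\).
\end{proposition}

\begin{proof}
  Write the commutative algebra~\(E\) as~\(LA\)
  and apply \cref{presheaf} to~\(A\).
  Then \(U\simeq LS\) is subterminal,
  and with \(C=LQ\) we have a cofiber sequence
  \begin{equation}\label{e:seq}
    K_U\xrightarrow{\;Lf\;}E\longrightarrow C
    \xrightarrow{\;\partial\;}\Sigma K_U,
  \end{equation}
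  where \(Lf\circ Lq\simeq e\).
  We need to show \(C=0\).

  Both \(Lq\otimes E\) and \(e\otimes E\) are equivalences,
  hence so is \(Lf\otimes E\);
  i.e., \(C\otimes E=0\).
  Since \(L\) is t-exact,
  it carries \(\pi_nQ\hookrightarrow\pi_n(Q\otimes A)\)
  to a monomorphism
  \begin{equation*}
    \pi_nC\hookrightarrow\pi_n(C\otimes E)=0
  \end{equation*}
  for every integer~\(n\).
  In particular, \(C\) is \(2\)-connective by \cref{t}.
  On the other hand,
  \(\Sigma K_U\) is concentrated in degree~\(1\) by \cref{left}.
  Hence \(\partial\) is null and \(C\) is a retract of~\(E\).
  Then \(C\otimes e\) is a retract of the equivalence \(E\otimes e\),
  and we conclude \(C\simeq C\otimes E=0\).
\end{proof}

\begin{proof}[Proof of \cref{main}]
  The assignments \(U\mapsto K_U\) and \(E\mapsto\N(E)\)
  are functorial and thus order preserving.
  By \cref{left,right}, they are mutually inverse maps between
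  the poset of subterminal objects and the poset of idempotent objects.
  An isomorphism of posets between frames is an isomorphism of frames.
\end{proof}

\begin{remark}\label{where}
  The isomorphism does not depend on the presentation of~\(\cat{X}\):
  In terms of coidempotent objects, it is the map induced by
  \(k[\X]\colon\cat{X}\to\Shv(\cat{X};\D(k))\).
  That \(k\) is a field is used only for the retraction
  in case~(b) of \cref{presheaf}.
  If \(\cat{X}\) is hypercomplete,
  the proof of \cref{right} ends once \(\pi_*C=0\) is known;
  the splitting of~\eqref{e:seq} takes care of the general case.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AokiAdj}
Ko Aoki.
\newblock The sheaves--spectrum adjunction, 2023.
\newblock arXiv:2302.04069.

\bibitem{AokiShv}
Ko Aoki.
\newblock The smashing spectrum of sheaves, 2024.
\newblock arXiv:2406.03969v1.

\bibitem{BalmerFavi}
Paul Balmer and Giordano Favi.
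\newblock Generalized tensor idempotents and the telescope conjecture.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 102(6):1161--1185, 2011.

\bibitem{BKS}
Paul Balmer, Henning Krause, and Greg Stevenson.
\newblock The frame of smashing tensor-ideals.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 168(2):323--343, 2020.

\bibitem{BarthelHeard}
Tobias Barthel and Drew Heard.
\newblock A non-spatial frame of smashing ideals, 2026.
\newblock arXiv:2609.22371.

\bibitem{Liang}
Jiacheng Liang.
\newblock Generalized telescope conjecture, 2026.
\newblock arXiv:2609.03375.

\bibitem{HTT}
Jacob Lurie.
\newblock {\em Higher topos theory},
  volume 170 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 2009.

\bibitem{HA}
Jacob Lurie.
\newblock {\em Higher algebra}, 2017.
\newblock Available from the author's website.

\bibitem{SAG}
Jacob Lurie.
\newblock {\em Spectral algebraic geometry}, 2018.
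\newblock Available from the author's website.

\bibitem{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks project}.
\newblock \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
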